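\documentclass{article}

\usepackage{fullpage}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\let\epsilon\varepsilon
\let\phi\varphi
\let\emptyset\varnothing

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\blank}{\mathsf{blank}}
\newcommand{\body}{\mathsf{body}}
\newcommand{\wire}{\mathsf{wire}}

\begin{document}

\title{Stability of Noisy Tilings is $\Pi_4$-complete}
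\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subshift of finite type is stable if its configurations stay close to valid
ones, in the Besicovitch distance, when the local rules are suspended on a sparse
random set of cells. Gayral and Sablik showed that deciding stability is
$\Pi_2$-hard and belongs to $\Pi_4$. We close this gap: the problem is
$\Pi_4$-complete in every dimension $d \ge 2$. The same construction shows that
linear and polynomial stability are $\Sigma_3$-complete, and gives a stable
subshift for which every modulus of stability computes the second Turing jump.
We also determine how unstable a subshift can be. The distances that persist as
the noise vanishes are exactly the $\Pi_3$ reals in $[0,1)$.
\end{abstract}

\section{Introduction}

A subshift of finite type (SFT) is the set of colourings of $\Z^d$ that avoid a
finite list of patterns. In dimension two such local rules can enforce aperiodic
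order and carry out computations~\cite{berger66,robinson71}, and SFTs therefore
serve both as models of quasicrystals and as static models of computation. In
either role one wants to know whether the global structure survives when a few
of the rules are broken. Durand, Romashchenko and Shen~\cite{drs12}, building on
work of G\'acs~\cite{gacs01}, constructed aperiodic tile sets for which it does.

Gayral and Sablik~\cite{gs23a} turned this question into a property of arbitrary
SFTs. Every cell is obscured independently with probability $\epsilon$, and a
forbidden pattern is tolerated wherever it touches an obscured cell. The SFT is
\emph{stable} if all translation-invariant noisy configurations can be made valid
by changing a proportion of the cells that tends to $0$ with $\epsilon$. In
dimension one they gave a decidable criterion for stability. In higher dimensions
the problem is undecidable, and in~\cite{gs23b} they showed that it is
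$\Pi_2$-hard and belongs to the class $\Pi_4$ of the arithmetical hierarchy. To
our knowledge neither bound has been improved since. By comparison, the exact
level is known for emptiness, which is $\Sigma_1$-complete~\cite{berger66}, and
for conjugacy and factorization, which are $\Sigma_1$-complete and
$\Sigma_3$-complete respectively~\cite{jv15}.

Our main result is that the upper bound is the right one: stability is
$\Pi_4$-complete in every dimension $d \ge 2$.

A reduction that uses all four quantifiers has to meet two conflicting demands.
At one fixed noise level, computations of unbounded length must keep control of
the configuration. Yet the configuration must also react to arbitrarily weak
noise, by an amount that these computations prescribe. The lower bound
of~\cite{gs23b} embeds Turing machines in Robinson's tiling, and its analysis
controls only finitely many levels of that tiling at any given noise level. We
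meet the two demands in separate layers.

The first layer is a robust self-simulating tile set in the style
of~\cite{drs12}. It chooses an integer $k$, verifies that $k$ belongs to a given
co-computably-enumerable set $S$, and draws a periodic array of \emph{detectors}
whose size grows with $k$ and whose density is close to a prescribed rational
$r_k$. Below a threshold that does not depend on $k$, noise cannot disturb this
layer. The second layer colours the detectors. Each detector has a large body,
which must be monochromatic, and a long thin wire, which ties its colour to $0$.
When the noise cuts the wire, the colour of the whole body becomes free. For a
fixed $k$ and weak noise, few wires are cut. For fixed noise and large $k$,
almost all of them are. The limits of these arrays as $k \to \infty$, which no
local rules can exclude, turn out to be harmless. As a result the SFT is stable
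if and only if $r_k$ tends to $0$ along $S$, and this is a $\Pi_4$-complete
condition. Noise also frees a colour by cutting thin lines in the unstable
two-coloured Robinson tiling of~\cite{gs23b}. What is new here is that the scale
and the size of the effect are dictated by a layer that the noise cannot corrupt.

The construction gives matching estimates from above and below, and we use them
to answer three finer questions. We show that stability at a linear or a
polynomial rate is $\Sigma_3$-complete. We show that the rate of a stable SFT can
always be computed from $\emptyset''$, and that in general no weaker oracle
suffices. Finally we consider the \emph{defect} of an SFT, the distance to valid
configurations that remains as $\epsilon \to 0$. In the spirit of Hochman and
Meyerovitch's description of the entropies of SFTs~\cite{hm10}, we characterize
the possible defects by a computability condition. Table~\ref{tab:results} lists
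these results.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Stability & $\Pi_4$-complete & Thm.~\ref{thm:main} \\
 & (previously $\Pi_2$-hard and in $\Pi_4$~\cite{gs23b}) & \\
\hline
Linear or polynomial stability & $\Sigma_3$-complete & Thm.~\ref{thm:rates} \\
\hline
Oracle needed for a modulus & $\emptyset''$ & Thm.~\ref{thm:moduli} \\
\hline
Possible defects & the $\Pi_3$ reals in $[0,1)$ & Thm.~\ref{thm:defects} \\
\hline
\end{tabular}
\caption{Results for SFTs in any fixed dimension $d \ge 2$.}
\label{tab:results}
\end{center}
\end{table}

\section{Preliminaries}

\paragraph*{Subshifts}
We write $[n] = \{0,\dots,n-1\}$. Elements of $\Z^d$ are called \emph{cells}, and
two cells are \emph{adjacent} if they differ by a unit vector $\pm e_i$. Distances
are measured in the maximum norm $|\cdot|$. We write $B(z,t)$ for the set of cells
at distance at most $t$ from $z$, and $B_t = B(0,t)$. Given a finite alphabet
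$\calA$ and a finite set $\calF$ of finite patterns, the SFT $\Omega_\calF$
consists of all $x \in \calA^{\Z^d}$ in which no pattern of $\calF$ occurs. A
random object is \emph{stationary} if its law is invariant under translations.
A map is \emph{equivariant} if it is measurable and commutes with translations.

\paragraph*{Wang tiles}
A \emph{tile} is a quadruple of colours, one for each side of a unit square.
Given a finite set $\tau$ of tiles, a \emph{$\tau$-tiling} of $V \subseteq \Z^2$
assigns a tile to each cell of $V$ so that adjacent cells of $V$ have the same
colour on their common side. The tilings of $\Z^2$ form an SFT whose forbidden
patterns are the mismatched pairs.

\paragraph*{Noise \& stability}
We follow~\cite{gs23a,gs23b}. A \emph{noisy configuration of intensity
$\epsilon$} for $\calF$ is a stationary pair $(x,E)$, with $x \in \calA^{\Z^d}$
and $E \subseteq \Z^d$, such that:
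\begin{itemize}[nolistsep]
\item the cells belong to $E$ independently, each with probability $\epsilon$;
and
\item almost surely, every occurrence in $x$ of a pattern of $\calF$ meets $E$.
\end{itemize}
The configuration $x$ may depend on $E$ in any way. Suppose that
$\Omega_\calF \ne \emptyset$. The Besicovitch distance, or $\bar d$-distance, from
a stationary $x$ to the SFT is
\[
	\dist(x) = \inf \Prob\big(x(0) \ne y(0)\big),
\]
where the infimum ranges over all stationary couplings of $x$ with a random
$y \in \Omega_\calF$. We let $f_\calF(\epsilon)$ be the supremum of $\dist(x)$
over all noisy configurations of intensity at most $\epsilon$. This function is
non-decreasing, and we call
\[
	\Delta_\calF = \lim_{\epsilon \to 0} f_\calF(\epsilon)
\]
the \emph{defect} of the SFT.

\begin{definition}
The SFT given by $\calF$ is \emph{stable} if it is non-empty and
$\Delta_\calF = 0$. It is \emph{linearly stable} if moreover
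$f_\calF(\epsilon) = O(\epsilon)$, and \emph{polynomially stable} if
$f_\calF(\epsilon) = O(\epsilon^\alpha)$ for some $\alpha > 0$.
\end{definition}

\paragraph*{The arithmetical hierarchy}
We use the standard classes $\Sigma_n$ and $\Pi_n$, and completeness is meant
under many-one reductions. Let $W_0, W_1, \dots$ be the usual list of the
computably enumerable sets. The set $\{e \mid W_e \text{ is cofinite}\}$ is
$\Sigma_3$-complete, and the second jump $\emptyset''$ is
$\Sigma_2$-complete~\cite[Chapter~IV]{soare87}. A real number $\theta$ is
$\Pi_3$ if $\{r \in \Q \mid r \le \theta\}$ is a $\Pi_3$ set (cf.~\cite{zw01}).

\begin{remark}\label{rem:unique}
For every $\Sigma_2$ set $T$ there is a $\Pi_1$ predicate $W(v,j)$ that holds for
exactly one $j$ when $v \in T$ and for no $j$ otherwise. Indeed, write $v \in T$
as $\exists a\, \forall b\, R(v,a,b)$ with $R$ decidable. Let $j$ encode the least
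such $a$ together with, for every $a' < a$, the least $b$ for which $R(v,a',b)$
fails.
\end{remark}

\section{Complexity of Stability}\label{sec:complexity}

\begin{theorem}[Stability]\label{thm:main}
For every $d \ge 2$, deciding whether a finite set of forbidden patterns defines
a stable SFT on $\Z^d$ is $\Pi_4$-complete.
\end{theorem}

Hardness is proved in Section~\ref{sec:hardness}, once the construction is in
place. Membership is due to Gayral and Sablik~\cite{gs23b}. We give a short proof
of it here, because the later sections need it in the form of
Lemma~\ref{lem:sigma2}.

Suppose that $\Omega_\calF \ne \emptyset$. Let $\delta_n(x)$ be the least
proportion of the cells of $B_n$ on which $x$ must be changed so that no forbidden
pattern occurs inside $B_n$.

\begin{lemma}\label{lem:finite}
Every stationary $x$ satisfies $\dist(x) = \sup_n \Exp\, \delta_n(x)$.
\end{lemma}
\begin{proof}
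If $(x,y)$ is stationary and $y \in \Omega_\calF$, then $\Exp\,\delta_n(x)$ is at
most the expected proportion of cells of $B_n$ on which $x$ and $y$ differ. This
expectation equals $\Prob(x(0) \ne y(0))$.

For the converse, let $y_n$ be obtained from $x$ by an optimal correction inside
$B_n$, and translate the pair $(x,y_n)$ by an independent uniform vector of $B_n$.
The first component of the translated pair has the law of $x$. The two components
differ at the origin with probability $\Exp\,\delta_n(x)$. In the second component
a forbidden pattern occurs at the origin with probability $O(1/n)$. A further
translation by a unit vector changes the law of the pair by $O(1/n)$ in total
variation. Any weak limit point is thus a stationary coupling of $x$ with some
$y \in \Omega_\calF$, and it satisfies
$\Prob(x(0) \ne y(0)) \le \sup_n \Exp\,\delta_n(x)$.
\end{proof}

\begin{lemma}\label{lem:sigma2}
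There is a $\Sigma_2$ predicate of $\calF$ and of rationals $\epsilon, r$ which,
whenever $\Omega_\calF \ne \emptyset$, is equivalent to $f_\calF(\epsilon) > r$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:finite}, $f_\calF(\epsilon) > r$ holds if and only if there are
$n$ and a rational $r' > r$ such that some noisy configuration of intensity at
most $\epsilon$ has $\Exp\,\delta_n \ge r'$. It suffices to show that, for given
$n$ and $r'$, the existence of such a configuration is $\Pi_1$. For $m \ge n$,
consider the following conditions on a probability distribution over
$(\calA \times \{0,1\})^{B_m}$, where the second coordinate represents $E$:
\begin{itemize}[nolistsep]
\item its marginals on two subsets of $B_m$ agree if the subsets are translates of
each other;
\item the second coordinate is Bernoulli with some parameter
$\epsilon' \le \epsilon$;
\item almost surely every occurrence of a forbidden pattern meets $E$; and
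\item $\Exp\,\delta_n \ge r'$.
\end{itemize}
These are finitely many polynomial equations and inequalities, so their
feasibility is decidable~\cite{tarski51}. The marginals of a suitable noisy
configuration satisfy them for all $m$. Conversely, if they are feasible for all
$m$, then any weak limit point of a sequence of solutions is a suitable noisy
configuration.
\end{proof}

Non-emptiness of $\Omega_\calF$ is $\Pi_1$. A non-empty SFT is stable if and only
if $\forall i\, \exists j\; f_\calF(2^{-j}) \le 2^{-i}$, and the inequality is
$\Pi_2$ by Lemma~\ref{lem:sigma2}. Hence stability is in $\Pi_4$.

\section{Robust Tile Sets}\label{sec:robust}

In this section we build the first layer, a tile set that enforces a given
sequence of substitutions and whose tilings can be repaired after random errors.
The techniques are those of Durand, Romashchenko and Shen~\cite{drs12}:
self-simulation with a variable zoom factor, overlapping windows for filling
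holes, and a decomposition of the errors into islands, which goes back to
G\'acs~\cite{gacs01}. We need them in a particular combination, so we give full
proofs. For the enforcement of substitutions in the absence of noise, see
also~\cite{mozes89,as11,cgpv26}.

For integers $c \ge 8$ and $n \ge 0$, put $N_n = 2^{n+c}$ and
$L_n = N_0 N_1 \cdots N_{n-1}$, with $L_0 = 1$. Since $N_n \ge 256$, we have
\begin{equation}\label{eq:sum}
	\sum_{j<n} L_j \le L_n/255 .
\end{equation}

\begin{definition}
A \emph{substitution scheme} is an algorithm that, for every $c \ge 8$ and
$n \ge 0$, decides a set of \emph{labels} $A_n \subseteq \{0,1\}^{n+c}$ and
computes a map
\[
	\phi_n : A_{n+1} \times [N_n]^2 \to A_n .
\]
It is given together with a bound on its running time that is polynomial in $n+c$.
\end{definition}

The \emph{expansion} of $a \in A_n$ is the $L_n \times L_n$ pattern over $A_0$
obtained by applying $\phi_{n-1}, \dots, \phi_0$ in turn. An \emph{$n$-grid} is a
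partition of $\Z^2$ into the squares $v + L_n w + [L_n]^2$, $w \in \Z^2$, for some
$v$. We call its parts \emph{$n$-squares}. A \emph{hierarchy} consists of an
$n$-grid for every $n$, each refining the next, and of a label in $A_n$ for every
$n$-square. We require that the $n$-square at position $p$ inside an
$(n+1)$-square with label $a$ has label $\phi_n(a,p)$.

\begin{proposition}\label{pro:tiles}
From a substitution scheme one can compute $c \ge 8$, a tile set $\tau$ and a
labelling $\lambda : \tau \to A_0$ with the following properties.
\begin{enumerate}[nolistsep,label=(\roman*)]
\item There is an equivariant map that assigns to each $\tau$-tiling $x$ of $\Z^2$
a hierarchy in which every cell $z$ has label $\lambda(x(z))$.
\item For every $n$ and $a \in A_{n+1}$ there is a $\tau$-tiling of a square of
side at least $L_n/2$ whose labels form a subpattern of the expansion of $a$.
\item For every $m$ and $z$, each $\tau$-tiling of
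$B(z,4L_m) \setminus B(z,L_m/4)$ agrees outside $B(z,3L_m)$ with a $\tau$-tiling
of $B(z,4L_m)$.
\end{enumerate}
\end{proposition}

We will define two sequences of tile sets, $\sigma_n$ and $\tau_n$. The tiles of
$\tau_n$ are the $3 \times 3$ windows of $\sigma_n$, and this redundancy allows
small holes to be filled. The $N_n \times N_n$ blocks of $\sigma_n$ behave like
the tiles of $\tau_{n+1}$, and so a large hole becomes a small one at a higher
level. The required tile set is $\tau = \tau_0$.

\subsection{Self-simulation}

Fix a universal one-tape Turing machine $U$ with polynomial overhead. Let $T_U$ be
the usual tile set for its space-time diagrams: time runs upwards, the top and
bottom of a tile carry a tape symbol and possibly a state, and the left and right
sides carry a moving head or nothing. The definitions below depend on $c$ and on a
program $\omega$ for $U$, both of which will be chosen afterwards.

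\paragraph*{The tile sets $\sigma_n$}
Write $N = N_n$. The colours of $\sigma_n$ will be strings of $\kappa(n+c)$ bits,
for an absolute constant $\kappa$, and we put $\ell = 24\kappa(n+c+1)$. Each tile
has a \emph{position} $p \in [N]^2$. A side of the tile is \emph{outer} if it lies
on the boundary of $[N]^2$ when the tile is placed at $p$, and \emph{inner}
otherwise. The tiles are all the quadruples of colours that obey the following
rules.
\begin{itemize}
\item \emph{Coordinates.} The left and bottom sides carry $p$. The right side
carries $p + e_1$ and the top carries $p + e_2$, both modulo $N$.

\item \emph{Labels.} All inner sides of the tile carry the same $a \in A_{n+1}$,
called its \emph{parent label}. The \emph{label} of the tile is $\phi_n(a,p)$.

\item \emph{Ports.} An outer side carries a single bit in addition to its
coordinates. Number the bottom, left, right and top borders of $[N]^2$ by
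$0,1,2,3$. The first $\ell$ outer sides along each border, counted from the left
or from the bottom, are its \emph{ports}. On all other outer sides the bit is $0$.

\item \emph{Channels.} A channel leads from port $j \in [\ell]$ of border $i$ to
the cell $(i\ell+j,0)$. For $i = 0$ this is the cell of the port itself. For
$i = 1,2$ the channel runs along row $j$ to column $i\ell+j$ and then down. For
$i = 3$ it first descends column $j$ to row $j$ and then does the same. Channels
of one border never cross the same side, so it suffices for each inner side to
carry four bits, one per border. A tile requires the bits along each channel
through it to be equal, and all unused bits to be $0$.

\item \emph{Computation.} The inner sides carry the colours of a tile of $T_U$.
The colours of that tile on outer sides are not displayed, but they are
constrained. No head crosses the left or right border, and no state other than
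the accepting one appears on the top border. The bottom border holds the initial
configuration of $U$, set to run $\omega$ on the input $(b,a,\omega,c,n)$. Here
$b$ consists of the $4\ell$ bits delivered by the channels and occupies the first
$4\ell$ cells, while $c$ and $n$ are written in unary. Note that a tile of the
bottom row can determine its initial symbol from its position, its parent label
and the channel that ends in it.
\end{itemize}
A colour holds $3(n+c) + O(1)$ bits, so a suitable $\kappa$ exists. A \emph{block}
is a $\sigma_n$-tiling of $[N]^2$ in which the tile at $p$ has position $p$. All
tiles of a block have the same parent label $a$, and its ports spell a quadruple
$b$ of strings of $\ell$ bits.

\paragraph*{The tile sets $\tau_n$}
A tile of $\tau_n$ is a $\sigma_n$-tiling of the $3 \times 3$ square $B_1$, which
we call a \emph{window}. Its left colour is its restriction to the two left
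columns, and the other three colours are defined in the same way. Thus two
adjacent windows match if and only if they agree on their overlap. A window
inherits the position and the label of its centre. A colour of $\tau_n$ consists
of six tiles of $\sigma_n$, so the colours of $\tau_{n+1}$ have exactly $\ell$
bits.

\begin{remark}\label{rem:windows}
The centres of a $\tau_n$-tiling of $V$ form a $\sigma_n$-tiling of $V$. If
$B(z,1) \subseteq V$, then the $\tau_n$-tile at $z$ is the window formed by these
centres on $B(z,1)$. Conversely, the windows of a $\sigma_n$-tiling of a square
form a $\tau_n$-tiling of the square without its outermost layer of cells.
\end{remark}

\paragraph*{Choice of $\omega$ and $c$}
Given $\omega$, $c$ and $n$, one can test whether a quadruple of colours is a tile
of $\sigma_n$, and compute its label, in time polynomial in $|\omega| + n + c$. The
same then holds for $\tau_n$. We let $\omega$ be the following program.
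\begin{quote}
On input $(b,a,\omega',c,n)$, accept if and only if $b$ is the quadruple of
colours of a tile with label $a$ in the set $\tau_{n+1}$ defined from $\omega'$
and $c$.
\end{quote}
(It rejects if $c$ is too small for the above layout to fit.) This program does
not depend on $c$ and does not refer to its own text. Its running time on $U$ is
bounded by a polynomial in $|\omega'| + n + c$ that we can compute from the
scheme. We can therefore compute $c \ge 8$ such that, for $\omega' = \omega$ and
all $n$, the running time and the length of the input are less than $N_n/4$. In
particular $4\ell < N_n/4$. From now on $\omega$ and $c$ are fixed.

\begin{lemma}\label{lem:sim}
Sending a block to the quadruple $b$ on its ports defines a map from the blocks of
$\sigma_n$ onto $\tau_{n+1}$. Two blocks match along a border if and only if their
images do. If the image of a block has label $a$, then its tile at position $p$
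has label $\phi_n(a,p)$.
\end{lemma}
\begin{proof}
A block with parent label $a \in A_{n+1}$ and ports $b$ exists if and only if
$\omega$ accepts $(b,a,\omega,c,n)$, that is, if and only if $b$ is a tile of
$\tau_{n+1}$ with label $a$. Every tile of $\tau_{n+1}$ has its label in
$A_{n+1}$, so the map is onto. The colours on a border of a block consist of fixed
coordinates, fixed zeros and the bits on the ports, which gives the second claim.
The third is the definition of the labels.
\end{proof}

\paragraph*{Decoding}
Consider a $\tau_n$-tiling of a connected set $V$. The difference between a cell
and the position of its tile is constant modulo $N_n$ on $V$. The positions
therefore single out one partition of $\Z^2$ into aligned $N_n \times N_n$
squares. On each of these squares that lies inside $V$, the centres form a block.
By Lemma~\ref{lem:sim}, the images of these blocks form a $\tau_{n+1}$-tiling,
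which we call the \emph{decoding} of the given one.

\begin{proof}[Proof of Proposition~\ref{pro:tiles}, items (i) and (ii)]
Repeated decoding of a $\tau_0$-tiling of $\Z^2$ gives, for every $n$, an $n$-grid
and a $\tau_n$-tile on each of its squares. By Lemma~\ref{lem:sim} the labels of
these tiles form a hierarchy. The construction is equivariant, which proves (i).

For (ii), note that every channel stays within the first $\ell$ rows and the first
$4\ell$ columns taken together, and so keeps away from $p = (N_n/2,N_n/2)$. Hence
there is a window centred at position $p$ with parent label $a$, an empty tape, no
head, and all channel bits $0$. This is a $\tau_n$-tiling of one $n$-square, with
label $\phi_n(a,p)$. Now go down through the levels. Given a $\tau_{j+1}$-tiling
of a square, replace each tile by a block of which it is the image, and pass to
windows. This gives a $\tau_j$-tiling of the square without its outermost layer of
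$j$-squares. We end with a $\tau_0$-tiling of a square of side
$L_n - 2\sum_{j<n} L_j \ge L_n/2$. Its labels are as required, by
Lemma~\ref{lem:sim}.
\end{proof}

\subsection{Filling holes}

We first treat small holes at a single level.

\begin{lemma}\label{lem:small}
Let $O$ be a $6 \times 6$ square of cells and $I$ its central $2 \times 2$ square.
Every $\tau_m$-tiling of $O \setminus I$ extends to a $\tau_m$-tiling of $O$.
\end{lemma}
\begin{proof}
Let $w$ be a cell at distance at most $1$ from $O$. The window at each cell of
$B(w,1) \cap (O \setminus I)$ proposes a $\sigma_m$-tile for $w$, and adjacent
windows propose the same tile. This set of cells is non-empty and connected.
Indeed, if $B(w,1)$ misses $I$, it is a non-empty rectangle. Otherwise
$B(w,1) \subseteq O$, and the set is a $3 \times 3$ square from which a rectangle
with sides at most $2$ has been removed. So exactly one tile is proposed for $w$.

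If $w$ and $w'$ are two adjacent such cells, then $B(w,1) \cap B(w',1)$ is a
rectangle of six cells that meets $O$, and it lies in $O$ if it meets $I$. It
therefore contains a cell of $O \setminus I$. The window at this cell covers both
$w$ and $w'$, so their tiles match. We have obtained a $\sigma_m$-tiling of an
$8 \times 8$ square, and its windows give the extension.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:tiles}, item (iii)]
Let $x_0$ be a $\tau_0$-tiling of the ring $R = B(z,4L_m) \setminus B(z,L_m/4)$.
For $n \le m$ we define an $n$-grid and a $\tau_n$-tiling $x_n$ of the $n$-squares
contained in $R$. When $n < m$ these squares form a connected set, namely a
rectangle from whose interior a smaller rectangle has been removed. So we can let
$x_{n+1}$ be the decoding of $x_n$.

The hole $B(z,L_m/4)$ has side at most $L_m$. It is thus contained in a
$2 \times 2$ array $I_m$ of $m$-squares. Let $O_m$ be the $6 \times 6$ array with
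the same centre. Then $I_m \subseteq B(z,2L_m)$ and $O_m \subseteq B(z,4L_m)$. By
Lemma~\ref{lem:small} there is a $\tau_m$-tiling $y_m$ of $O_m$ that equals $x_m$
outside $I_m$.

Suppose that $y_{n+1}$ is a $\tau_{n+1}$-tiling of a square $O_{n+1}$ that equals
$x_{n+1}$ outside a square $I_{n+1} \supseteq I_m$. On each $(n+1)$-square of
$O_{n+1} \setminus I_{n+1}$, keep the block formed by the centres of $x_n$. On
each $(n+1)$-square of $I_{n+1}$, place a block whose image is the tile given by
$y_{n+1}$. By Lemma~\ref{lem:sim} the result is a $\sigma_n$-tiling of $O_{n+1}$.
Let $O_n$ be $O_{n+1}$ with one layer of $n$-squares removed, and let $I_n$ be
$I_{n+1}$ with one layer added. By Remark~\ref{rem:windows}, the windows form a
$\tau_n$-tiling $y_n$ of $O_n$ that equals $x_n$ outside $I_n$.

By~\eqref{eq:sum} we have $I_0 \subseteq B(z,3L_m)$, and every cell adjacent to
$I_0$ lies in $O_0$. Taking $y_0$ on $I_0$ and $x_0$ elsewhere therefore gives a
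tiling of $B(z,4L_m)$.
\end{proof}

\subsection{Correcting random errors}

The ability to fill holes lets us repair a noisy tiling. We will also need to know
that the undamaged region is connected.

\begin{proposition}\label{pro:repair}
Let $\tau$ be as in Proposition~\ref{pro:tiles}. There is a constant $C$ such that
for every noisy configuration $(x,E)$ for $\tau$, of intensity $\epsilon \le 1/C$,
there are a $\tau$-tiling $\bar x$ of $\Z^2$ and sets
$E \subseteq D \subseteq D^+$ with the following properties. They are equivariant
functions of $(x,E)$, defined almost surely, and:
\begin{enumerate}[nolistsep,label=(\roman*)]
\item $x = \bar x$ outside $D$;
\item $\Prob(0 \in D^+) \le C\epsilon$;
\item any two cells outside $D^+$ are joined by a path of adjacent cells that
avoids $D$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $E_0 = E$ and
\[
	E_{m+1} = \{ z \in E_m \mid L_m/4 < |z - z'| \le 10 L_m
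		\text{ for some } z' \in E_m \}.
\]
By induction and~\eqref{eq:sum}, the event $z \in E_m$ depends only on
$E \cap B(z,L_m/25)$. Two such events are thus independent when
$|z - z'| > L_m/4$. Writing $\rho_m = \Prob(0 \in E_m)$, we get
$\rho_{m+1} \le (21L_m)^2 \rho_m^2$, and hence
\[
	\rho_m \le (C_0\epsilon)^{2^m}, \qquad \text{where }
	C_0 = \prod_{j \ge 0} (21 L_j)^{2^{-j}} .
\]
The product is finite because $\log L_j$ grows quadratically in $j$. For the same
reason there is $C \ge 2C_0$ such that, for $\epsilon \le 1/C$,
\begin{equation}\label{eq:tail}
	\sum_{m \ge 0} \Prob\big(E_m \cap B_{4L_m} \ne \emptyset\big)
	\le \sum_{m \ge 0} (9L_m)^2 \rho_m \le C\epsilon .
\end{equation}
By the Borel--Cantelli lemma, almost surely each cell is within $4L_m$ of $E_m$
for only finitely many $m$. We assume this from now on.

\paragraph*{Islands}
Two cells of $E_m \setminus E_{m+1}$ are either at most $L_m/4$ or more than
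$10L_m$ apart. The first case thus defines an equivalence relation with finite
classes. Let $Z_m$ contain the lexicographically least cell of each class. Then:
\begin{itemize}[nolistsep]
\item the balls $B(z,4L_m)$, $z \in Z_m$, are pairwise disjoint;
\item the balls $B(z,L_m/4)$, $z \in Z_m$, cover $E_m \setminus E_{m+1}$; and
\item for $z \in Z_m$, the ring $B(z,4L_m) \setminus B(z,L_m/4)$ misses $E_m$.
\end{itemize}
Let $D$ be the union of the balls $B(z,3L_m)$ over all $m$ and $z \in Z_m$, and
let $D^+$ be the union of the corresponding balls $B(z,4L_m)$. No cell belongs to
all $E_m$, so $E \subseteq D$. Item (ii) follows from~\eqref{eq:tail}.

\paragraph*{Repair}
Let $x^0 = x$, and suppose that $x^m$ is a tiling on $\Z^2 \setminus E_m$. For each
$z \in Z_m$, use Proposition~\ref{pro:tiles}(iii) to change $x^m$ inside
$B(z,3L_m)$ so that it tiles $B(z,4L_m)$. Always take the first such filling in a
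fixed order on patterns. Call the result $x^{m+1}$, and consider two adjacent
cells outside $E_{m+1}$. If one of them lies in some $B(z,3L_m)$ with $z \in Z_m$,
then both lie in $B(z,4L_m)$ and their tiles match. Otherwise both lie outside
$E_m$ and were not changed. So $x^{m+1}$ is a tiling on $\Z^2 \setminus E_{m+1}$.
Each cell is changed only finitely often, and so the $x^m$ converge to a tiling
$\bar x$ of $\Z^2$ that satisfies (i).

\paragraph*{Detours}
Take any finite path between two cells outside $D^+$. There is $M$ such that it
stays at distance more than $4L_m$ from $Z_m$ for all $m \ge M$. We modify it in
stages $m = M-1, \dots, 0$. In stage $m$ we go through the finitely many
$z \in Z_m$ whose ball $B(z,4L_m)$ the path meets. For each of them we replace the
part of the path between its first and last visits to the ball by a walk along the
boundary $\{w \mid |w-z| = 4L_m\}$. This is possible because the endpoints of the
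path lie outside the ball. The balls are disjoint, so after stage $m$ the path is
at distance at least $4L_m$ from $Z_m$. Moreover, every cell added in stage $m$ is
within $8L_m$ of the path as it was before that stage. By~\eqref{eq:sum}, all the
stages below $m$ together bring the path less than $L_m$ closer to $Z_m$. The
final path is therefore at distance more than $3L_m$ from $Z_m$ for every $m$,
which proves (iii).
\end{proof}

\section{Noise Detectors}\label{sec:detectors}

We now add the second layer. Fix a computable bijection
$(r,j) \mapsto \langle r,j \rangle$ from $(\Q \cap (0,1)) \times \N$ to $\N$. For
$k = \langle r,j \rangle$ write $r_k = r$. We choose the bijection so that $r_k$
can be computed in time polynomial in $k$. For $S \subseteq \N$ let
\[
	\theta(S) = \limsup_{k \in S,\ k \to \infty} r_k ,
\]
with $\theta(S) = 0$ if $S$ is finite. All our lower bounds are derived from the
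next result.

\begin{proposition}\label{pro:detect}
Let $d \ge 2$ and $q \ge 2$, and let $S \subseteq \N$ be the set of inputs on which
a Turing machine $\mathcal{M}$ does not halt. From $d$, $q$ and $\mathcal{M}$ one
can compute $c \ge 8$ and a set $\calF$ of forbidden patterns on $\Z^d$ such that
$\Omega_\calF \ne \emptyset$ and the following hold for some constant $C$.
\begin{enumerate}[label=(\roman*)]
\item For all $k \in S$ and $\epsilon \in (0,1]$,
\[
	f_\calF(\epsilon) \ge \min\Big\{ \big(1 - \exp(-\epsilon L_k)\big)
		(1 - 2^{-k-1})\, r_k,\ 1 - 1/q \Big\}.
\]
\item For all $K \in \N$ and $\epsilon \le 1/C$, with $\sup \emptyset = 0$,
\[
	f_\calF(\epsilon) \le C L_K^2\, \epsilon
		+ \sup\{ r_k + 2^{-k} \mid k \in S,\ k \ge K \}.
\]
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:detect}
This SFT satisfies $\min\{\theta(S), 1 - 1/q\} \le \Delta_\calF \le \theta(S)$. If
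$S$ is finite, then it is linearly stable.
\end{corollary}
\begin{proof}
For the lower bound, fix $\epsilon$ in (i) and let $k$ tend to infinity along a
suitable sequence in $S$. For the upper bound, let first $\epsilon \to 0$ and then
$K \to \infty$ in (ii). If $S$ is finite, take $K$ larger than all its elements.
\end{proof}

We prove the proposition for $d = 2$ and pass to higher dimensions in
Section~\ref{sec:higher}.

\subsection{The construction}

\paragraph*{The substitution scheme}
The labels of level $n$ are three symbols and some integers, encoded in $n+c$
bits:
\[
	A_n = \{\blank, \body, \wire\} \cup
	\{ k < n \mid \mathcal{M} \text{ does not halt on } k
		\text{ within } n \text{ steps} \}.
\]
For $p = (p_1,p_2) \in [N_n]^2$ we set
\[
	\phi_n(\blank,p) = \blank, \qquad
	\phi_n(\body,p) = \body, \qquad
	\phi_n(\wire,p) =
	\begin{cases}
		\wire & \text{if } p_2 = 0,\\
		\blank & \text{otherwise.}
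	\end{cases}
\]
An integer $k \in A_{n+1}$ with $k < n$ also belongs to $A_n$, and we set
$\phi_n(k,p) = k$. Finally, if $n \in A_{n+1}$, we put
$w_n = \lceil r_n (N_n - 2) \rceil$, so that $1 \le w_n \le N_n - 2$, and
\[
	\phi_n(n,p) =
	\begin{cases}
		\body & \text{if } p_1 < w_n \text{ and } p_2 < N_n - 1,\\
		\wire & \text{if } p = (w_n,0),\\
		\blank & \text{otherwise.}
	\end{cases}
\]
All of this is computable in time polynomial in $n + c$, with a bound that can be
computed from $\mathcal{M}$. Let $c$, $\tau$ and $\lambda$ be given by
Proposition~\ref{pro:tiles}. The \emph{picture} of a tiling $x$ is
$\lambda \circ x$. It marks each cell as $\blank$, $\body$ or $\wire$.

\paragraph*{Detectors}
The expansion of $k \in A_{k+1}$ is shown in Figure~\ref{fig:detector}. It contains
a rectangular body, whose bottom row is continued to the right by a wire of $L_k$
cells. The body and the wire together form a \emph{detector}. The cell to the right
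of the wire is blank, and we call it the \emph{terminal}. Let $\pi_k$ be the
picture that repeats this pattern with period $L_{k+1}$ in both directions. The top
row and the rightmost column of the pattern are blank, so distinct detectors in
$\pi_k$ are not adjacent. In $\pi_k$,
\begin{equation}\label{eq:density}
\begin{aligned}
	\text{the body cells have density } & \frac{w_k(N_k-1)}{N_k^2}
		\ge \Big(1 - \frac{3}{N_k}\Big) r_k \ge (1 - 2^{-k-1})\, r_k, \\
	\text{the non-blank cells have density at most } & \frac{w_k}{N_k}
		\le r_k + 2^{-k}.
\end{aligned}
\end{equation}

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=0.55]
	\draw[densely dotted] (0,0) rectangle (8,8);
	\fill[gray!35] (0,0) rectangle (4,7);
	\draw (0,0) rectangle (4,7);
	\fill (4,0) rectangle (5,0.16);
	\draw (5,0) rectangle (5.16,0.16);
	\node at (2,3.5) {body};
	\node at (6,5) {blank};
	\draw[->] (5,1.7) node[above] {\small wire} -- (4.5,0.25);
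	\draw[->] (6.6,0.8) node[above] {\small terminal} -- (5.25,0.2);
	\draw[<->] (0,-0.5) -- node[below] {\small $w_k L_k$} (4,-0.5);
	\draw[<->] (4,-0.5) -- node[below] {\small $L_k$} (5,-0.5);
	\draw[<->] (8.5,0) -- node[right] {\small $L_{k+1}$} (8.5,8);
\end{tikzpicture}
\caption{One period of the picture $\pi_k$. The wire is one cell thick.}
\label{fig:detector}
\end{center}
\end{figure}

\begin{lemma}\label{lem:pictures}
\begin{enumerate}[nolistsep,label=(\roman*)]
\item The picture of a stationary $\tau$-tiling of $\Z^2$ is almost surely
all $\blank$, all $\body$, or a translate of $\pi_k$ for some $k \in S$.
\item There is a $\tau$-tiling of $\Z^2$. For each $k \in S$ there is a stationary
one whose picture is a translate of $\pi_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $Q_n$ be the $n$-square of the hierarchy that contains the origin,
and let $a_n$ be its label. By stationarity and equivariance, the position of the
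origin in $Q_n$ is uniform. So $B_t \not\subseteq Q_n$ has probability at most
$4t/L_n$, and almost surely every ball lies in $Q_n$ for all large $n$.

Suppose that some $a_n$ is an integer $k$. The substitutions produce $k$ only from
$k$, so all later labels equal $k$ as well. Then $k \in A_n$ for all large $n$,
which means that $k \in S$. Moreover every $(k+1)$-square has label $k$, and so
the picture is a translate of $\pi_k$. If no $a_n$ is an integer, then each $Q_n$
is all $\body$, or is $\blank$ except possibly in its bottom row. Choosing $n$
with $B_{t+1} \subseteq Q_n$, we see that $B_t$ is all $\body$ or all $\blank$.
This holds for every $t$.

For (ii), apply Proposition~\ref{pro:tiles}(ii) with $a = \blank$ and use
compactness to get a tiling of $\Z^2$. If $k \in S$, then $k \in A_{n+1}$ for all
$n \ge k$, and the same argument gives a tiling whose picture is a translate of
$\pi_k$. Such tilings form a non-empty compact translation-invariant set, which
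therefore carries a stationary law.
\end{proof}

\paragraph*{The local rules}
The alphabet of our SFT is $\tau \times \{0,1,\dots,q\}$. We write configurations
as pairs $(x,u)$ and call $u(z)$ the \emph{value} of $z$. The set $\calF$ consists
of the patterns, on one cell or on two adjacent cells, that violate one of these
rules:
\begin{enumerate}[nolistsep,label=(R\arabic*)]
\item adjacent tiles of $x$ match;
\item a $\blank$ cell has value $0$;
\item two adjacent cells, neither of them $\blank$, have the same value;
\item a $\wire$ cell has the same value as its right neighbour.
\end{enumerate}
Any tiling together with $u \equiv 0$ satisfies the rules, so
$\Omega_\calF \ne \emptyset$.

\begin{remark}\label{rem:constant}
If the rules hold on a detector and its terminal, then the detector has value $0$
throughout. Indeed, (R2) and (R4) give this for the last cell of the wire, and
(R3) does the rest. Together with Lemma~\ref{lem:pictures}(i), this shows that for
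every stationary $(x,u) \in \Omega_\calF$ the function $u$ is almost surely
constant on $\Z^2$.
\end{remark}

\subsection{Cutting the wires}

\begin{proof}[Proof of Proposition~\ref{pro:detect}(i) for $d=2$]
Let $k \in S$, and let $x$ be a stationary tiling whose picture is a translate of
$\pi_k$. Let $E$ be a Bernoulli set of intensity $\epsilon$, independent of $x$.
Call a detector \emph{cut} if $E$ meets its wire. For each cut detector choose a
value uniformly from $\{1,\dots,q\}$, independently of everything else. Give this
value to its body, and to the part of its wire strictly to the left of the first
cell of $E$ on the wire. All remaining cells get the value $0$.

A rule is violated only between the first cell of $E$ on a wire and its left
neighbour. Hence $((x,u),E)$ is a noisy configuration of intensity $\epsilon$.
Put $\alpha = \Prob(u(0) \ne 0)$. A detector is cut with probability
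$1 - (1-\epsilon)^{L_k}$, so~\eqref{eq:density} gives
\[
	\alpha \ge \big(1 - \exp(-\epsilon L_k)\big)(1 - 2^{-k-1})\, r_k .
\]
Given $x$, the restrictions of $u$ to the detectors are independent and identically
distributed. By the law of large numbers, almost surely the value $0$ has density
$1 - \alpha$ and every other value has density $\alpha/q$.

Now take any stationary coupling of $(x,u)$ with some $(x',u') \in \Omega_\calF$.
By Remark~\ref{rem:constant}, $u'$ is almost surely constant. So $u$ and $u'$
differ on a set of density at least $\min\{\alpha, 1 - \alpha/q\}$. By
stationarity the expected density of this set is $\Prob(u(0) \ne u'(0))$, and
therefore $\dist(x,u) \ge \min\{\alpha, 1 - 1/q\}$.
\end{proof}

\subsection{Repairing both layers}

\begin{proof}[Proof of Proposition~\ref{pro:detect}(ii) for $d=2$]
Let $C$ be the constant of Proposition~\ref{pro:repair}, and let $((x,u),E)$ be a
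noisy configuration of intensity at most $\epsilon \le 1/C$. Then $(x,E)$ is a
noisy configuration for $\tau$. Let $\bar x$, $D$ and $D^+$ be given by that
proposition. From here on, pictures and detectors refer to $\bar x$. This tiling is
stationary, so Lemma~\ref{lem:pictures}(i) applies to it. Outside $D$ we have
$x = \bar x$ and there is no cell of $E$. Thus $(\bar x, u)$ satisfies the rules on
all cells, and all pairs of adjacent cells, outside $D$.

We define a constant function $\bar u$. If the picture is all $\body$, then by (R3)
and Proposition~\ref{pro:repair}(iii) all cells outside $D^+$ have the same value,
and we let $\bar u$ be this value (or $0$ if there are no such cells). In all other
cases we let $\bar u \equiv 0$. Then $(\bar x, \bar u) \in \Omega_\calF$, and it is
an equivariant function of $((x,u),E)$.

Suppose that $(x,u)$ and $(\bar x,\bar u)$ differ at the origin and that
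$0 \notin D^+$. Then $u(0) \ne \bar u(0)$. So the picture is not all $\body$, and
by (R2) the origin is not $\blank$. It follows that the picture is a translate of
$\pi_k$ for some $k \in S$, and that the origin lies in a detector. By
Remark~\ref{rem:constant}, $D$ meets this detector or its terminal. If $k < K$,
this means that $D$ meets $B_{L_K}$. Hence every disagreement at the origin falls
under one of the following events.
\begin{itemize}[nolistsep]
\item The set $D^+$ meets $B_{L_K}$. By Proposition~\ref{pro:repair}(ii) this has
probability at most $(3L_K)^2 C\epsilon$.
\item The picture is a translate of $\pi_k$ for some $k \in S$ with $k \ge K$, and
the origin is not $\blank$. For each $k$, the event that the picture is a
translate of $\pi_k$ is translation-invariant. Conditioned on it, the origin is
non-blank with probability at most $r_k + 2^{-k}$, by~\eqref{eq:density}.
\end{itemize}
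Adding the two bounds and replacing $C$ by $9C$ gives the claim.
\end{proof}

\subsection{Higher dimensions}\label{sec:higher}

For $d > 2$ we use the same forbidden patterns, placed in the plane
$\Z^2 \times \{0\}$. A configuration is then valid if and only if it is valid on
each plane $\Z^2 \times \{v\}$, where $v \in \Z^{d-2}$. For (i), put independent
copies of the noisy configuration constructed above on these planes. Any stationary
coupling with a valid configuration restricts to such a coupling on one plane, so
the lower bound is unchanged. For (ii), note that a noisy configuration on $\Z^d$
restricts to a noisy configuration on each plane. The repair is an equivariant
function of this restriction. Applying it to every plane gives a stationary
coupling on $\Z^d$ with the same probability of disagreement. This completes the
proof of Proposition~\ref{pro:detect}. \qed

\subsection{Hardness for Theorem~\ref{thm:main}}\label{sec:hardness}

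Let $P$ be a $\Pi_4$ set. Write $e \in P$ as $\forall i\, R(e,i)$, where $R$ is
$\Sigma_3$. Since cofiniteness is $\Sigma_3$-complete, there is a computable
function $h$ such that $R(e,i)$ holds if and only if $W_{h(e,i)}$ is cofinite.
Define
\[
	S_e = \{ \langle 2^{-i-1}, j \rangle \mid i \in \N,\ j \notin W_{h(e,i)} \}.
\]
From $e$ we can compute a machine that halts exactly on the inputs outside $S_e$.
Let $\calF_e$ be given by Proposition~\ref{pro:detect} for this machine and $q = 2$.

If $e \in P$, then for each $i$ only finitely many $k \in S_e$ have
$r_k = 2^{-i-1}$. So $\theta(S_e) = 0$, and the SFT is stable by
Corollary~\ref{cor:detect}. If $e \notin P$, then for some $i$ there are infinitely
many such $k$. So $\theta(S_e) \ge 2^{-i-1}$, and the same corollary gives
$\Delta_{\calF_e} \ge 2^{-i-1}$. Thus $e \mapsto \calF_e$ reduces $P$ to stability.
\qed

\section{Rates of Stability}

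Periodic SFTs in the plane are linearly stable, and a variant of Robinson's tiling
is polynomially stable~\cite{gs23a}. Asking for either rate lowers the complexity
of the decision problem by one level.

\begin{theorem}[Linear \& polynomial stability]\label{thm:rates}
For every $d \ge 2$, deciding linear stability and deciding polynomial stability
are both $\Sigma_3$-complete.
\end{theorem}
\begin{proof}
Since $f_\calF$ is non-decreasing, a non-empty SFT is linearly stable if and only
if $\exists C\, \forall j\; f_\calF(2^{-j}) \le C2^{-j}$. It is polynomially stable
if and only if $\exists C\, \forall j\; f_\calF(2^{-Cj}) \le C2^{-j}$. In both
cases $C$ ranges over the positive integers, and both conditions are $\Sigma_3$ by
Lemma~\ref{lem:sigma2}.

For hardness, apply Corollary~\ref{cor:detect} to
$S = \{ \langle 1/2, j \rangle \mid j \notin W_e \}$ and $q = 2$. If $W_e$ is
cofinite, then $S$ is finite and the SFT is linearly stable. Otherwise its defect
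is $1/2$, and it is not stable at all.
\end{proof}

In general the convergence can be far slower. A \emph{modulus} of a stable SFT is a
function $g : \N \to \N$ such that $f_\calF(2^{-g(i)}) \le 2^{-i}$ for all $i$.

\begin{theorem}[Moduli]\label{thm:moduli}
Every stable SFT has a modulus that is computable from $\emptyset''$. For every
$d \ge 2$ there is a stable SFT on $\Z^d$ such that $\emptyset''$ is computable
from each of its moduli.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:sigma2}, the oracle $\emptyset''$ decides whether
$f_\calF(2^{-j}) \le 2^{-i}$. So it can search for the least such $j$.

For the second claim, let $W$ be the predicate that Remark~\ref{rem:unique} gives
for $T = \emptyset''$. Let $S$ consist of the numbers
$\langle 2^{-i-1}, j \rangle$ such that
\begin{itemize}[nolistsep]
\item $i = 2e$ and machine $e$ halts on the empty input after exactly $j$ steps; or
\item $i = 2e+1$ and $W(e,j)$ holds.
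\end{itemize}
This is a $\Pi_1$ set with at most one element for each $i$. Hence $\theta(S) = 0$,
and the SFT given by Proposition~\ref{pro:detect} for $q = 2$ is stable.

Let $g$ be a modulus, and let $k \in S$ have $r_k = 2^{-i-1}$. By
Proposition~\ref{pro:detect}(i) we have $f_\calF(\epsilon) \ge r_k/4 = 2^{-i-3}$
whenever $\epsilon \ge 1/L_k$. As $f_\calF(2^{-g(i+4)}) \le 2^{-i-4}$, it follows
that $k \le L_k < 2^{g(i+4)}$. So from $g$ we can bound the element of $S$ that
belongs to $i$, if there is one. For even $i$ this bounds the halting times, and
thus $g$ computes $\emptyset'$. With $\emptyset'$ we can decide $S$, and the bounds
for odd $i$ then decide $\emptyset''$.
\end{proof}

\section{Defects of Unstable Subshifts}

Theorem~\ref{thm:main} concerns the question whether the defect is zero. The two
estimates in Corollary~\ref{cor:detect} coincide when $q$ is large, and this allows
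us to prescribe the defect exactly.

\begin{theorem}[Defects]\label{thm:defects}
Let $d \ge 2$. A real number is the defect of a non-empty SFT on $\Z^d$ if and only
if it is a $\Pi_3$ real in $[0,1)$.
\end{theorem}
\begin{proof}
Let $\Omega_\calF \ne \emptyset$. A rational $r$ satisfies $r \le \Delta_\calF$ if
and only if $f_\calF(2^{-j}) > r'$ for all $j$ and all rationals $r' < r$. This
condition is $\Pi_3$ by Lemma~\ref{lem:sigma2}. To see that $\Delta_\calF < 1$,
take noisy configurations $(x_j,E_j)$ whose intensities tend to $0$ and with
$\dist(x_j) \to \Delta_\calF$. Passing to a subsequence, we may assume that the
$x_j$ converge in law to a stationary $y$. The probability that $x_j$ has a
forbidden pattern at the origin tends to $0$, so $y \in \Omega_\calF$ almost
surely. When $x_j$ and $y$ are coupled independently, the probability that they
agree at the origin tends to $\sum_{a \in \calA} \Prob(y(0) = a)^2 \ge 1/|\calA|$.
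Hence $\Delta_\calF \le 1 - 1/|\calA|$.

Conversely, let $\theta \in [0,1)$ be a $\Pi_3$ real, and let $s_0, s_1, \dots$ be
a computable list of the rationals in $(0,1)$ without repetitions. There is a
$\Sigma_2$ predicate $V$ such that $s_i \le \theta$ if and only if $V(i,t)$ holds
for all $t$. Replacing $V(i,t)$ by $\forall t' \le t\; V(i,t')$, we may assume
that $V(i,t)$ fails for all large $t$ when $s_i > \theta$. Consider the $\Sigma_2$
set
\[
	T = \{ (i,t) \mid i \le t, \text{ and } V(i',t) \text{ holds for all }
		i' \le t \text{ with } s_{i'} \le s_i \}.
\]
If $s_i \le \theta$, then $(i,t) \in T$ for all $t \ge i$. If $s_{i'} > \theta$,
then the pairs $(i,t) \in T$ with $s_i \ge s_{i'}$ have bounded $t$, and so there
are only finitely many of them.

Let $W$ be the predicate that Remark~\ref{rem:unique} gives for $T$. Coding pairs
of integers by integers, put
\[
	S = \{ \langle s_i, (t,j) \rangle \mid W((i,t),j) \}.
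\]
This is a $\Pi_1$ set. It has exactly one element $k$ for each $(i,t) \in T$, and
that element has $r_k = s_i$. The two properties of $T$ thus give
$\theta(S) = \theta$. Choose $q \ge 2$ with $1 - 1/q \ge \theta$. By
Corollary~\ref{cor:detect}, the resulting SFT has defect $\theta$.
\end{proof}

\end{document}
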